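\documentclass[twocolumn,amsmath,amssymb,pra,aps,10pt]{revtex4-1}
\usepackage{bm}

\begin{document}
\title{A technique to pump quantised circulation into Bose-Einstein condensates in time-averaged adiabatic potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show theoretically that a time-averaged adiabatic potential (TAAP) can exert a quantised torque while remaining circularly symmetric. The rf-dressing field is swept up through resonance with one circular polarisation and back down with the other. Each cycle adds exactly $4F$ quanta of circulation to a condensate of spin-$F$ atoms. The time average of the same cycle forms a ring trap in which gravity and the centrifugal force are both balanced, so no optical potential is needed. We derive the trap frequencies in closed form and bound the Landau-Zener loss. For $^{87}$Rb, and field strengths already used in a TAAP, the theory predicts a chosen winding number of 2000 after 125~ms with a spin-flip loss below 0.4\%. The pumping rate is more than a hundred times that of earlier magnetic vortex pump designs.
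\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

Many experiments on superfluids call for a state whose angular momentum is both large and precisely known. Time-averaged adiabatic potentials (TAAPs) \cite{lesanovsky} are a natural setting for such work because they are smooth and easily reshaped. Gildemeister, Sherlock and Foot \cite{gsf} cooled a gas to degeneracy in a TAAP and rotated the Bose-Einstein condensate (BEC) by modulating the polarisation of the rf-dressing field. Their rotating elliptical deformation excited a surface mode, and after about 2~s the cloud settled into a lattice of 50 to 60 vortices.

Rotating deformations have since reached much higher angular momenta. They have given about $350\hbar$ per atom in a dressed shell trap \cite{guo}, and over $40\,000\hbar$ per atom for a localised cloud carried around a TAAP ring \cite{pandey}. These methods set the mean angular momentum but do not select a winding number. Optical stirring can select one, and has produced winding numbers of order ten \cite{wilson}.

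The closest earlier approach to a large, definite winding number is the magnetic vortex pump. It repeats the imprinting of a vortex by reversal of a bias field \cite{isoshima,leanhardt}, and was proposed by M\"ott\"onen \textit{et al.}~\cite{mottonen}. Xu \textit{et al.}~\cite{xu} optimised the cycle and simulated the transfer of up to 30 quanta at 100 quanta per second, using a hexapole field, an optical trap and an optical plug. Kuopanportti \textit{et al.}~\cite{kuopanportti} adapted the pump to a TOP trap with optical axial confinement, obtaining two quanta per 73~ms cycle.

In this article we describe a pump that uses only a static quadrupole field and a uniform rf field. The angular momentum comes from the spin of the rf photons, which are absorbed with one helicity and emitted with the other. This is a rotational analogue of the optical force produced by repeated adiabatic passages \cite{nebenzahl}. The cycle can be much faster than the motion of the atoms, and its time average is the trap. The work is analytical, and all predicted numbers are evaluations of the formulae below.

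Sections~\ref{theory} and \ref{sequence} set out the dressed-atom Hamiltonian and the field sequence. The quantised transfer is derived in Sec.~\ref{pump}, the confinement in Sec.~\ref{trap} and the Landau-Zener (LZ) loss in Sec.~\ref{lz}. Section~\ref{numbers} applies the results to rubidium, and Sec.~\ref{conc} gives an outlook.

\section{TAAP Theory}
\label{theory}

An atom of mass $M$ and integer spin $F$ has the Hamiltonian $\bm p^2/2M+Mgz+g_F\mu_{\rm B}\bm F\cdot\bm B$. We write the quadrupole field as
\begin{equation}
g_F\mu_{\rm B}\bm B_{\rm q}/\hbar=\alpha\,(x,y,-2z),
\end{equation}
with the coil current chosen so that $\alpha>0$. In cylindrical coordinates $(\rho,\phi,z)$ this vector has length $\omega_0=\alpha\sqrt{\rho^2+4z^2}$, azimuth $\phi$ and polar angle $\theta$, where
\begin{equation}
u\equiv\cos\theta=-2\alpha z/\omega_0 .
\end{equation}
On an ellipsoid of constant $\omega_0$, the South pole is at $u=1$ and the equator at $u=0$. The dressing field is circularly polarised with helicity $q=\pm1$,
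\begin{equation}
g_F\mu_{\rm B}\bm B_{\rm rf}/\hbar=a(t)\,(q\cos\Phi,\sin\Phi,0),\quad \dot\Phi=\omega_{\rm rf}(t).
\end{equation}

The reduction to dressed states is standard \cite{perrin,zhang}. We repeat it because the phase of the coupling, which does not enter the adiabatic potential, is essential here.

The rotation $W=e^{-i\phi F_z}e^{-i\theta F_y}$ refers the spin to local axes $1,2,3$, with axis 3 along the static Larmor vector. It transforms the total angular momentum about the $z$ axis, in units of $\hbar$, into
\begin{equation}
j=W^\dagger(-i\partial_\phi+F_z)W=-i\partial_\phi .
\end{equation}
With $\psi=\Phi-q\phi$, the rf interaction becomes
\begin{equation}
\hbar a\,[\,qu\cos\psi\,F_1+\sin\psi\,F_2+q\sin\theta\cos\psi\,F_3\,].
\label{full}
\end{equation}
Its co-rotating part is $\hbar\Omega_q(\cos\psi\,F_1+\sin\psi\,F_2)$, where the coupling strength is
\begin{equation}
\Omega_q=a(1+qu)/2 .
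\end{equation}

We now pass to the frame defined by $e^{-i\Phi F_3}$ and drop the terms that oscillate with $\Phi$. In this rotating wave approximation (RWA),
\begin{equation}
H=H_{\rm kin}+Mgz+\hbar\delta F_3+\frac{\hbar\Omega_q}{2}\left(e^{iq\phi}F_++{\rm h.c.}\right),
\label{rwa}
\end{equation}
where $\delta=\omega_0-\omega_{\rm rf}$, $F_+=F_1+iF_2$ and
\begin{align}
H_{\rm kin}={}&\frac{\hbar^2}{2M}\left[-\frac1\rho\partial_\rho\rho\,\partial_\rho-\partial_z^2+\frac{(j-uF_3)^2}{\rho^2}\right]\nonumber\\
&+\frac{\hbar^2}{4M}\left(|\nabla\theta|^2+\frac{\sin^2\theta}{\rho^2}\right)(\bm F^2-F_3^2).
\label{kin}
\end{align}
A component of the wavefunction with $j=\ell$ therefore has circulation $\ell h/M$ around the equator.

The atoms occupy the highest dressed state, of energy $F\hbar\sqrt{\delta^2+\Omega_q^2}$. Let $m$ denote the eigenvalue of $F_3$. When the rf is off, this state is $m=F$ if $\delta>0$ and $m=-F$ if $\delta<0$.

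\section{Proposed Experimental Sequence}
\label{sequence}

The frequency and amplitude of the rf are governed by a single angle $\chi(t)$, which advances by $2\pi$ in each period $T$:
\begin{equation}
\omega_{\rm rf}=\omega_{\rm c}-\Delta\cos\chi,\qquad a=2\Delta|\sin\chi| ,
\label{drive}
\end{equation}
with $\Delta\ll\omega_{\rm c}$. Each cycle consists of two strokes. In the first, $0<\chi<\pi$, the frequency rises and the helicity is $q_1$. In the second, $\pi<\chi<2\pi$, the frequency falls and the helicity is $q_2=-q_1$. The helicity is changed only when the amplitude is zero.

The angle advances in four identical ramps of duration $\tau$. During each of them
\begin{equation}
\dot\chi=\nu\sin^2\nu t,\qquad \nu=\pi/\tau,\qquad 0\le t\le\tau ,
\label{ramp}
\end{equation}
so that $\chi$ increases by $\pi/2$. The cycle also contains two pauses. One lasts $f_{\rm g}T$ and is taken at the midpoint of the $q=+1$ stroke. The other lasts $f_{\rm c}T$ and is taken at $\chi=0$, with the rf off. They will be used to balance gravity and the centrifugal force respectively. The ramps fill the remaining fraction
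\begin{equation}
f_{\rm r}=4\tau/T=1-f_{\rm g}-f_{\rm c}.
\end{equation}

The atoms lie near the circle $z=0$, $\rho=R\equiv\omega_{\rm c}/\alpha$, which we call the centre line. There $\delta=\Delta\cos\chi$ and $\Omega_q=\Delta|\sin\chi|$, so the dressed levels are separated by $\hbar\Delta$ at all times. The separation never vanishes in the surrounding region
\begin{equation}
|d|<1,\quad |u|<1,\qquad d\equiv(\omega_0-\omega_{\rm c})/\Delta .
\label{region}
\end{equation}

\section{Circulation Pumping in the TAAP trap}
\label{pump}

The operator $e^{iq\phi}F_+$ raises $m$ by one and $j$ by $q$. Every term of eqn.~\ref{rwa} other than the rf coupling commutes with both $j$ and $F_3$. Hence $j-qF_3$ is conserved throughout a stroke, whatever the time dependence of $\delta$ and $\Omega_q$. A conservation law plays a similar role in the static-field pumps \cite{xu}.

The law extends to $N$ interacting atoms. Let $J$ and $S$ be the sums of $j$ and $F_3$ over the atoms. Contact interactions are rotationally invariant and so conserve $J$. They also conserve $S$, because two colliding atoms share the same local axes. Thus $J-qS$ is conserved during each stroke.

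Adiabatic following takes $S$ from $NF$ to $-NF$ in the first stroke, so $J$ changes by $-2NFq_1$. The second stroke restores $S$ and changes $J$ by $2NFq_2$. For $(q_1,q_2)=(-1,+1)$ a complete cycle gives
\begin{equation}
J\longrightarrow J+4FN .
\label{main}
\end{equation}
This is the central result. It holds for each eigenvalue of $J$, so the distribution of angular momentum is translated without being broadened. It does not depend on the density, temperature or motional state of the gas.

Imperfect following can be included exactly. Let $D_0=NF-\langle S\rangle$ at the start of the cycle, $D_1=NF+\langle S\rangle$ between the strokes, and $D_2=NF-\langle S\rangle$ at the end. The same two conservation laws give
\begin{equation}
\langle J\rangle_T-\langle J\rangle_0=4FN-D_0-2D_1-D_2 .
\end{equation}
The only error comes from atoms in the wrong spin state, whose number is bounded in Sec.~\ref{lz}.

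For a condensate that starts a stroke in $m=F$ with an order parameter proportional to $e^{i\ell\phi}$, the same symmetry holds in the spinor Gross-Pitaevskii equation. Component $m$ then remains proportional to $e^{i[\ell+q(m-F)]\phi}$. The $m=-F$ component has winding number exactly $\ell-2Fq$, even if the transfer is incomplete. Atoms left behind are in untrapped dressed states, and can return only through a second diabatic transition. After $n$ cycles the trapped condensate therefore has winding number $\ell+4Fn$.

The integer also survives errors in the polarisation. A general uniform rf field is a superposition of the two circular polarisations and a field along $z$, with complex coefficients $c_\pm$ and $c_0$. It replaces $\Omega_qe^{iq\phi}$ in eqn.~\ref{rwa} by $a\,\mathcal C$, where
\begin{align}
\mathcal C&=c_+\cos^2\tfrac\theta2\,e^{i\phi}+c_0\sin\tfrac\theta2\cos\tfrac\theta2+c_-\sin^2\tfrac\theta2\,e^{-i\phi}\nonumber\\
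&=\sin^2\tfrac\theta2\,e^{-i\phi}\,(c_+\zeta^2+c_0\zeta+c_-)
\label{poly}
\end{align}
and $\zeta=\cot(\theta/2)e^{i\phi}$. Suppose the polarisation is fixed within each stroke and $\mathcal C\ne0$ on the ring. With $\gamma=\arg\mathcal C$, the spin Hamiltonian is
\begin{equation}
\hbar\,e^{i\gamma F_3}(\delta F_3+a|\mathcal C|F_1)e^{-i\gamma F_3}.
\end{equation}
At a given position the first stroke therefore contributes the factor $e^{-2iF\gamma_1}$ and the second $e^{2iF\gamma_2}$. The remaining dynamical phase is a single-valued real function of position and has no winding. A cycle changes the winding number by
\begin{equation}
2F(w_2-w_1),
\label{winding}
\end{equation}
where $w_k$ is the winding number of $\mathcal C$ around the ring in stroke $k$. The quantisation is topological, as in a Thouless pump \cite{thouless}.

On the equator $2\mathcal C=c_+e^{i\phi}+c_0+c_-e^{-i\phi}$. By Rouch\'e's theorem, $w=q$ whenever $|c_q|$ exceeds the sum of the other two moduli. Even large polarisation errors leave the imprinted integer unchanged. They do corrugate the potential, an effect considered in Sec.~\ref{numbers}.

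The two roots of the quadratic in eqn.~\ref{poly} are the `holes' of the dressed potential, which were used for evaporation in Ref.~\cite{gsf}. By the argument principle, $w+1$ counts the holes North of the ring. The pump works by moving both holes from one pole to the other while the rf is off. Since $|w|\le1$, no pair of such passages with uniform rf fields can transfer more than $4F$ quanta.

\section{Confinement during Pumping}
\label{trap}

When $2\pi/T$ is large compared with the trap frequencies, the atoms respond to the time average of the dressed energy \cite{lesanovsky}. We use $(\omega_0,u)$ as coordinates, so that $z=-\omega_0u/2\alpha$ and $\rho=\omega_0\sqrt{1-u^2}/\alpha$. Define
\begin{equation}
\varepsilon=\frac{Mg}{2F\hbar\alpha},\quad \lambda=\frac{\ell^2}{\ell_{\rm c}^2},\quad \ell_{\rm c}^2=\frac{FM\omega_{\rm c}R^2}{\hbar},
\end{equation}
and let $\omega_{\rm rot}=\hbar\ell/MR^2$ be the angular velocity of the flow. The dressed splitting is
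\begin{equation}
E_q(\chi)=\Delta\sqrt{(d+\cos\chi)^2+(1+qu)^2\sin^2\chi}.
\label{split}
\end{equation}
We include gravity and the centrifugal energy $\hbar^2\ell^2/2M\rho^2$. The remaining potential terms from eqn.~\ref{kin} are of order $\hbar\omega_{\rm rot}$ or $\hbar^2/MR^2$, and are negligible beside $\hbar\Delta$. The potential in the region \ref{region} is then
\begin{align}
\frac{U}{F\hbar}={}&\frac{f_{\rm r}}{2}\sum_{q=\pm1}\overline{E_q}+f_{\rm g}E_+(\pi/2)+f_{\rm c}\Delta(1+d)\nonumber\\
&-\varepsilon\omega_0u+\frac{\lambda\omega_{\rm c}^3}{2\omega_0^2(1-u^2)},
\label{U}
\end{align}
where the bar denotes a time average over the two ramps of a stroke.

Writing $\partial_0=\partial/\partial\omega_0$, we have on the centre line
\begin{gather}
\partial_0E_q=\cos\chi,\qquad \partial_uE_q=q\Delta\sin^2\chi,\nonumber\\
\partial_0^2E_q=\frac{\sin^2\chi}{\Delta},\qquad \partial_u^2E_q=\Delta\sin^2\chi\cos^2\chi,\nonumber\\
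\partial_0\partial_uE_q=-q\sin^2\chi\cos\chi .
\end{gather}
The two ramps of a stroke are mirror images, so terms odd in $\cos\chi$ average to zero. Reversing a ramp in time interchanges $\sin^2\chi$ and $\cos^2\chi$, so $\overline{\sin^2\chi}=1/2$. Finally, eqn.~\ref{ramp} gives $4\chi=2\nu t-\sin2\nu t$ modulo $2\pi$. Bessel's integral then yields $\overline{\cos4\chi}=\mathcal J_1(1)$, and
\begin{equation}
\kappa\equiv\overline{\sin^2\chi\cos^2\chi}=\frac{1-\mathcal J_1(1)}{8}\simeq0.070 .
\end{equation}

The gradient of $U/F\hbar$ on the centre line is $(f_{\rm c}-\lambda,\ f_{\rm g}\Delta-\varepsilon\omega_{\rm c})$. It vanishes when
\begin{equation}
f_{\rm g}=\frac{MgR}{2F\hbar\Delta},\qquad f_{\rm c}=\frac{\ell^2}{\ell_{\rm c}^2}.
\label{pauses}
\end{equation}
The value of $\ell$ is known from the number of cycles, so $f_{\rm c}$ can be programmed in advance. The ring then neither expands nor sags as it spins up.

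With this choice the second derivatives of $U/F\hbar$ are
\begin{gather}
h_{00}=\frac{f_{\rm g}+f_{\rm r}/2}{\Delta}+\frac{3\lambda}{\omega_{\rm c}},\qquad h_{0u}=-\varepsilon,\nonumber\\
h_{uu}=\kappa f_{\rm r}\Delta+\lambda\omega_{\rm c}.
\end{gather}
We have $h_{00}\ge f_{\rm g}/\Delta$. Since $\omega_{\rm c}>\kappa\Delta$, we also have $h_{uu}\ge\kappa\Delta(1-f_{\rm g})$. The single condition
\begin{equation}
\kappa f_{\rm g}(1-f_{\rm g})>\varepsilon^2
\label{stable}
\end{equation}
therefore makes the centre line a stable minimum for every $\ell$ that leaves time for the ramps, namely
\begin{equation}
|\ell|<\ell_{\rm c}\sqrt{1-f_{\rm g}} .
\label{lmax}
\end{equation}

Near the centre line $\omega_0-\omega_{\rm c}\simeq\alpha(\rho-R)$ and $u\simeq-2z/R$. The squared trap frequencies are thus the eigenvalues of a symmetric matrix with off-diagonal element $g/R$ and diagonal elements
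\begin{align}
\omega_\rho^2&=\frac{F\hbar\alpha^2}{M\Delta}\left(f_{\rm g}+\frac{f_{\rm r}}2\right)+3\omega_{\rm rot}^2,\nonumber\\
\omega_z^2&=\frac{4\kappa f_{\rm r}F\hbar\Delta}{MR^2}+4\omega_{\rm rot}^2 .
\label{freq}
\end{align}

Equation~\ref{U} does not depend on which helicity comes first. The order $(-1,+1)$ adds $4F$ quanta per cycle and the order $(+1,-1)$ removes $4F$. Alternating the two gives no net torque. The gas can therefore be accelerated, held or decelerated in the same time-averaged potential.

\section{Landau-Zener losses}
\label{lz}

Hundreds of cycles are useful only if the loss in each is very small. We bound it for an atom at a fixed position, using Berry's iteration of adiabatic frames \cite{berry}.

The spin Hamiltonian is linear in $\bm F$. A stretched state therefore remains stretched along some unit vector $\bm s$, which precesses about the effective field. If $\bm s$ makes an angle $\beta$ with that field, the probability of having left the highest dressed state is
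\begin{equation}
p=1-\cos^{4F}(\beta/2)\le F\beta^2/2 .
\label{prob}
\end{equation}

During a ramp the effective field stays in a fixed plane. Let its magnitude be $\mathcal E_0$ and its angle in that plane $\Theta_0$. In a frame that turns with it, the field gains a perpendicular component of size $\dot\Theta_0$ and again lies in a fixed plane. Repeating this step defines
\begin{equation}
\tan\Theta_{k+1}=\dot\Theta_k/\mathcal E_k,\qquad \mathcal E_{k+1}^2=\mathcal E_k^2+\dot\Theta_k^2 .
\end{equation}
Let $\beta_k$ be the angle between $\bm s$ and the $k$th field, with $\beta_0=\beta$. The triangle inequality gives $|\beta_{k+1}-\beta_k|\le|\Theta_{k+1}|$. Precession about a field preserves the angle to it, so $|\dot\beta_k|\le|\dot\Theta_k|$.

At both ends of a ramp $\dot\chi=\ddot\chi=0$, and hence $\Theta_1=\Theta_2=0$. It follows that
\begin{equation}
\beta(\tau)-\beta(0)\le|\Theta_3(0)|+|\Theta_3(\tau)|+\int_0^\tau|\dot\Theta_3|\,{\rm d}t .
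\label{tv}
\end{equation}

On the centre line $\mathcal E_0=\Delta$, and we may take $\Theta_0=\chi$. Put $\xi=\nu/\Delta$, $X=\sin^2\nu t$ and $A=1+\xi^2X^2$. The iteration gives
\begin{gather}
\tan\Theta_1=\xi X,\qquad \tan\Theta_2=\xi^2A^{-3/2}\sin2\nu t,\nonumber\\
\tan\Theta_3=2\xi^3P(X)Q(X),
\end{gather}
where
\begin{align}
P&=1-2X-5\xi^2X^2+4\xi^2X^3,\nonumber\\
Q&=A^{-3}\left[1+4\xi^4X(1-X)A^{-3}\right]^{-3/2}.
\end{align}
For $0\le X\le1$ and $\xi\le1/3$ we have
\begin{gather}
P'\le-2+2\xi^2\le-\tfrac{16}{9},\qquad |P|\le1+\xi^2\le\tfrac{10}{9},\nonumber\\
|Q'/Q|\le6\xi^2+6\xi^4+9\xi^6<1 .
\end{gather}
The product $PQ$ is therefore decreasing in $X$. It falls from $1$ to $-(1+\xi^2)^{-2}$.

As $X$ goes from 0 to 1 and back, $\Theta_3$ falls once and rises once, staying within $\pm2\xi^3$. The right side of eqn.~\ref{tv} is at most $(2+2+8)\xi^3$. The angle $\beta$ is constant during the pauses, so four ramps give $\beta\le48\xi^3$. The loss per cycle then satisfies
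\begin{equation}
p\le1152\,F\left(\frac{\pi}{\Delta\tau}\right)^6\qquad(\Delta\tau\ge3\pi).
\label{loss}
\end{equation}

The same scaling holds away from the centre line. With $r_q=1+qu$, eqn.~\ref{split} gives
\begin{equation}
\left|{\rm d}\Theta_0/{\rm d}\chi\right|=r_q(1+d\cos\chi)\Delta^2/E_q^2 .
\end{equation}
At the ends of a ramp $\dddot\chi=2\nu^3$, and therefore $|\tan\Theta_3|=2\nu^3|{\rm d}\Theta_0/{\rm d}\chi|/E_q^3$. Each iteration supplies one more power of $\xi$, uniformly on compact subsets of the region \ref{region}. One further iteration thus replaces the integral in eqn.~\ref{tv} by terms of order $\xi^4$. Summing over the eight ramp ends,
\begin{align}
\beta\le{}&2\xi^3\sum_{q=\pm1}r_q\bigg[\frac1{(1+d)^4}+\frac1{(1-d)^4}\nonumber\\
&\qquad\qquad+\frac{2}{(d^2+r_q^2)^{5/2}}\bigg]+O(\xi^4).
\label{off}
\end{align}
For $|d|\le0.2$ and $|u|\le0.3$ the leading term is below $30\xi^3$. To leading order in $\xi$, eqn.~\ref{loss} therefore covers this whole neighbourhood.

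\section{Predicted Performance}
\label{numbers}

Consider $^{87}$Rb with $F=1$, a gradient of 277~G/cm, a peak rf amplitude of 0.8~G and $\omega_{\rm c}=2\pi\times1.4$~MHz. These values have been used together in a TAAP ring \cite{sherlock}. They give $\Delta=2\pi\times280$~kHz, $R=72~\mu$m, $\varepsilon=0.055$, $f_{\rm g}=0.28$ and $\ell_{\rm c}=7900$. Condition~\ref{stable} reads $0.014>0.003$, and the limit in eqn.~\ref{lmax} is about 6700.

We choose $T=250~\mu$s, so the pump delivers $16\,000$ quanta per second. This is 160 times the rate simulated in Ref.~\cite{xu}. The circulation of the 60-vortex lattice of Ref.~\cite{gsf} is reached in 15 cycles, or 3.75~ms, although here it is carried by a ring rather than a lattice.

After 500 cycles $\ell=2000$ and $\omega_{\rm rot}=2\pi\times45$~Hz. The radial trap frequency stays close to 316~Hz and the vertical one rises from 34 to 95~Hz. Both are well below the 4~kHz modulation. The ramps never become shorter than $41~\mu$s, and eqn.~\ref{loss} gives $p<8\times10^{-6}$. Spin-flipped atoms leave the trap, so we add the probabilities for successive cycles and obtain a total loss below 0.4\%. For $\ell=4000$ the same bound is 6\%.

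We now estimate the effects that the derivations omit. The ring Thomas-Fermi formula \cite{sherlock} gives a chemical potential of roughly $h\times350$~Hz for $2.5\times10^5$ atoms. The cloud then occupies $|d|\lesssim0.07$ and $|u|\lesssim0.24$, inside the neighbourhood considered after eqn.~\ref{off}. Micromotion has an amplitude of order $F\hbar\alpha T^2/4\pi^2M=0.14~\mu$m, which changes $d$ by 0.01. The rotational Doppler shift is below $2\times10^{-4}\Delta$. Treating the atom as fixed during a cycle is therefore a good approximation.

The rf terms dropped in the RWA do not alter the integer. In the frame defined by $e^{-i\psi F_3}$, the full interaction of eqn.~\ref{full} depends on $\phi$ only through the fast phase $\psi$. Averaging over $\psi$ to any order therefore gives coefficients independent of $\phi$, and the conservation of $j-qF_3$ is retained.

These terms do affect the potential, as they do in the static shell trap \cite{cassus}. Transforming away the $F_3$ term of eqn.~\ref{full} replaces $\Omega_q$ by $\Omega_q\mathcal J_0(b)-\Omega_{-q}\mathcal J_2(b)$, where $b=a\sin\theta/\omega_{\rm rf}$. This adds about $0.07\Delta$ to $h_{uu}$, compared with the RWA value of $0.05\Delta$ at $\ell=0$. The initial vertical confinement should thus be stiffer than quoted, and the pauses will need small adjustments.

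The main practical requirement is a flat ring. A corrugation $V_k\cos k\phi$ produces a static fractional density modulation $v_k\simeq V_k/Mc_{\rm s}^2$, where $c_{\rm s}$ is the speed of sound. It also drives a phonon of frequency $\omega_k=kc_{\rm s}/R$, and this drive becomes resonant as the flow passes $c_{\rm s}$. In linear response, and in the frame of the flow, the complex modulation amplitude obeys
\begin{equation}
\ddot\eta_k+\omega_k^2\eta_k=-\omega_k^2v_k\,e^{ik\dot\omega_{\rm rot}t^2/2}.
\end{equation}
Starting from equilibrium, the solution is
\begin{equation}
-\frac{\eta_k}{v_k}=\cos\omega_kt+\omega_k\!\int_0^t\!\sin[\omega_k(t-t')]\,e^{ik\dot\omega_{\rm rot}t'^2/2}{\rm d}t' .
\end{equation}
Completing the square gives two Fresnel integrals. The Cornu spiral has diameter below 1.9, so
\begin{equation}
|\eta_k|\le v_k\left(1+3.4\,\omega_k/\sqrt{k\dot\omega_{\rm rot}}\right).
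\end{equation}
Here $\dot\omega_{\rm rot}=2.2\times10^3~{\rm s}^{-2}$ and $c_{\rm s}\simeq0.9$~mm/s. The bracket is about 1.9 for a tilt ($k=1$) and 2.3 for an ellipticity ($k=2$). The resonance is crossed so quickly that a weakly modulated ring should stay connected.

Making $v_k$ small nevertheless requires the averaged coupling to be uniform around the ring to well below one part in $10^3$. Persistent flow has been observed in a dressed quadrupole ring with optical vertical confinement \cite{degoer}, but the flatness needed here is better than that reported for the static TAAP rings of Refs.~\cite{sherlock,pandey}. The rf source must also cover $\omega_{\rm c}\pm20\%$ and shape its output on a microsecond scale.

\section{Conclusion and outlook}
\label{conc}

Alternating the helicity of a swept rf-dressing field turns a TAAP into a circulation pump. Each cycle transfers $4F$ quanta, the fields that pump the atoms also confine them, and the bound on the loss per cycle falls as the sixth power of the ramp time. No surface instability or relaxation is involved. The predicted winding numbers are in the thousands, compared with about ten for deterministic optical stirring \cite{wilson} and 30 in the pump simulations of Ref.~\cite{xu}. The mean angular momentum is lower than in the accelerator ring of Ref.~\cite{pandey}, but its value is fixed by counting cycles.

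These predictions await an experimental test. We have assumed that a connected ring condensate is available at the start. Its loading, the transients when the sequence is changed, and the long-time stability of the supersonic flow have not been analysed. The evaporation technique of Ref.~\cite{gsf} is not addressed.

Equation~\ref{main} is a many-body statement and applies equally to small, strongly correlated samples. A proposed route to fractional quantum Hall states first gives a ring the required angular momentum and then transforms it into a harmonic trap \cite{roncaglia}. The bosonic Laughlin state has $J=N(N-1)$. Starting from $J=0$, the pump supplies this value in $(N-1)/4F$ cycles whenever that number is an integer.

\end{document}
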